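\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Nonholonomic rolling as the grazing limit of no-slip billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mechanical systems with rough elastic (no-slip) collisions, for arbitrary smooth geometry and external force. We prove that trajectories with small bounces and small slip converge, at the optimal rate, to the nonholonomic rolling motion as long as the normal reaction is positive. This answers a question of Chumley, Cook, Cox and Feres. We also find the limit equation when the slip is not small. When the normal reaction has a simple zero, one sign decides what follows: the trajectories either converge to a free flight, or have uncountably many limits, each leaving the wall through infinitely many bounces.
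\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A rigid body near a wall is described by a point $q$ of a smooth Riemannian manifold $M$ with smooth boundary $S$. The metric is given by the kinetic energy, and $S$ consists of the configurations in which the body touches the wall. Away from $S$, the motion in a smooth force field $F=F(q)$ obeys Newton's equation
\begin{equation}\label{newton}
\nabla_{\dot q}\dot q=F(q).
\end{equation}
The velocities for which the material point of contact is at rest form a subbundle $D\subset TS$. In this paper $D$ can be any smooth subbundle. Let $D^\perp$ be its orthogonal complement in $TS$, and let $n$ be the inward unit normal. A velocity at a point of $S$ decomposes as $u+w+\nu n$, with rolling part $u\in D$, slip $w\in D^\perp$ and normal part $\nu\in\R$.

There are two classical conservative models of a perfectly rough wall. In the first one the contact is permanent, and $q(t)\in S$ solves the Lagrange--d'Alembert equations
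\begin{equation}\label{rolling}
\dot q\in D,\qquad \langle\nabla_{\dot q}\dot q-F,\,e\rangle=0\quad\text{for all } e\in D_q .
\end{equation}
We call the solutions \textit{rolling motions}. In the second one the body follows \eqref{newton} between instantaneous collisions, at which
\begin{equation}\label{noslip}
u+w+\nu n\ \longmapsto\ u-w-\nu n .
\end{equation}
This is the \textit{no-slip billiard}. It appears in Garwin's model of the superball \cite{Garwin}, its dynamics was studied in \cite{BG,Woj}, and general geometric formulations are given in \cite{CFW,TZ}. The choice $D=TS$ gives the specular reflection.

The two models are known to be related in one direction. Following an idea of Borisov, Kilin and Mamaev \cite{BKM}, Cox, Feres and Zhao \cite{CFZ} obtained no-slip billiards as limits of rolling systems in one more dimension; see also \cite{CFH}. The other direction was taken up by Chumley, Cook, Cox and Feres \cite{CCCF}, for a ball in a vertical circular cylinder. They proved that the bouncing ball does not fall if its horizontal slip vanishes. They observed numerically that it then follows the rolling motion closely, and that it accelerates downwards otherwise. In their introduction they leave open the problem of deriving the equations of rolling from the billiard with short flights, and they suggest that the horizontal slip plays a central role in it.

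In this paper we solve this problem for arbitrary $M$, $D$ and $F$. For $\xi=(x,v)\in TS$ put
\begin{equation}\label{defN}
N(\xi)=\mathrm{II}(v,v)-\langle F(x),n\rangle ,\qquad \mathrm{II}(v,v)=\langle\nabla_vv,n\rangle .
\end{equation}
This is the component along $n$ of the force that keeps a motion on $S$. For a ball whose center of mass is at its center, it is a constant multiple of the pressure on the wall. Our basic assumption is the sign condition $N>0$.

We fix some notation. Near $S$ we write $q=(x,z)$, where $z$ is the distance to $S$ and $x\in S$ is the nearest point. A state is then $(\xi,z,\nu)$, with $\xi=(x,\dot x)\in TS$ and $\nu=\dot z$. Let
\[
\sigma(x,u+w)=(x,u-w).
\]
We embed $S$ in a Euclidean space as a closed submanifold, and $D$, $D^\perp$ in trivial bundles. Then $TS$ is a closed submanifold of a Euclidean space with coordinates $(x,u,w)$, on which $\sigma$ is a linear isometry. Differences and norms are taken in this space.

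\begin{definition}
A billiard trajectory starts at time $t_0=0$ from a state $(\xi_0,0,\nu_0)$ with $\nu_0>0$ and solves \eqref{newton}. The rule \eqref{noslip} is applied whenever it reaches $S$ with $\nu<0$. We denote the collision times by $t_k$, and the states just after them by $(\xi_k,0,\nu_k)$. A tangential contact is not a collision. The trajectory is defined on $[0,T]$ if it can be continued in $M$ up to time $T$ with finitely many collisions.
\end{definition}

Given a curve $\bar\xi(t)$ in $TS$ to be compared with the billiard trajectory, we always write
\[
\e=|\xi_0-\bar\xi(0)|+\nu_0 .
\]
We identify a rolling motion with its velocity curve in $D$.

\begin{theorem}[Rolling limit]\label{thm1}
Let $K\subset D$ be a compact set on which $N>0$. There is $C\ge1$ with the following property. If $\bar\xi:[0,T]\to K$ is a rolling motion and $\e e^{CT}\le 1/C$, then the billiard trajectory is defined on $[0,T]$, and
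\[
|\xi(t)-\bar\xi(t)|+|\nu(t)|+\sqrt{z(t)}\le C\e e^{Ct}\qquad\text{for } 0\le t\le T .
\]
\end{theorem}

The order in $\e$ is optimal, since the left side equals $\e$ at $t=0$. Forces that depend on time are covered as well, by adding a free coordinate that moves with unit speed.

Theorem \ref{thm1} is a special case of a result for arbitrary slip. Let $X$ be the vector field on $TS$ of frictionless sliding, that is, of \eqref{rolling} with $D$ replaced by $TS$. Put
\[
X_+=X,\quad X_-=\sigma_*X,\qquad N_+=N,\quad N_-=N\circ\sigma .
\]
On the open set $\mathcal U=\{N_+>0,\ N_->0\}$ define
\begin{equation}\label{limitfield}
p_\pm=\frac{N_\mp}{N_++N_-},\qquad
\bar X=p_+X_++p_-X_-,\qquad
\bar A=\frac13\big(p_+X_+\log N_++p_-X_-\log N_-\big).
\end{equation}

\begin{theorem}[Grazing limit]\label{thm2}
Let $K\subset\mathcal U$ be compact. There is $C\ge1$ with the following property. If $\bar\xi:[0,T]\to K$ is an integral curve of $\bar X$ and $\e e^{CT}\le1/C$, then the billiard trajectory is defined on $[0,T]$ and has no tangential contacts there. For $t\in[t_k,t_{k+1})\cap[0,T]$,
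\begin{gather}
|\sigma^k\xi(t)-\bar\xi(t)|+|\nu(t)|+\sqrt{z(t)}+(t_{k+1}-t_k)\le C\e e^{Ct},\label{mainest}\\
\Big|\log\frac{\nu_k}{\nu_0}-\int_0^{t_k}\bar A(\bar\xi(s))\dd s\Big|\le C\e e^{Ct_k}.\label{ampest}
\end{gather}
\end{theorem}

The limiting configuration moves with velocity $u+(p_+-p_-)w$. It therefore violates the rolling constraint exactly where $N_+\ne N_-$. In Section \ref{seccyl} we show that this accounts for both numerical observations of \cite{CCCF}, in every cylinder whose cross-section has positive curvature.

We next consider the moment at which the sign condition fails. Let $\bar\xi$ be a rolling motion with $N(\bar\xi(t))>0$ for $0\le t<t_*$, and suppose $N(\xi_*)=0$, where $\xi_*=\bar\xi(t_*)$ and $t_*>0$. Put
\begin{equation}\label{defab}
a=-\frac{d}{dt}N(\bar\xi(t))\Big|_{t=t_*},\qquad b=(XN)(\xi_*).
\end{equation}
The free flight from the state $(\xi_*,0,0)$ has $z=-b(t-t_*)^3/6+O((t-t_*)^4)$. So if $a>0$ and $b>0$, further rolling would need a negative reaction, while the free flight would cross the wall.

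\begin{theorem}[Loss of contact]\label{thm3}
Assume $a>0$.

(i) Let $b<0$. Continue the rolling motion after $t_*$ by the free flight, up to a time $T$ such that this flight exists and avoids $S$ on $(t_*,T]$. For small $\e$, and outside a null set of initial data, the billiard trajectory is defined on $[0,T]$. As $\e\to0$, its position and velocity converge uniformly to those of the continued motion.

(ii) Let $b>0$. There are $\delta_1,C>0$ such that for small $\e$ the billiard trajectory is defined on $[0,t_*+\delta_1]$. Every sequence of trajectories with $\e\to0$ has a subsequence whose positions converge uniformly on this interval. The limit is the rolling motion up to $t_*$. After $t_*$ it obeys \eqref{newton} and \eqref{noslip}, and it meets $S$ only at collision times $s_1>s_2>\cdots$ that tend to $t_*$, with
\[
1+C^{-1}\le\frac{s_i-t_*}{s_{i+1}-t_*}\le C,\qquad C^{-1}\le\frac{|\nu(s_i)|}{(s_i-t_*)^2}\le C .
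\]
Every $\tau\in(t_*,t_*+\delta_1)$ is a collision time of one of these limits. In particular there are uncountably many limits.
\end{theorem}

Both cases occur for a homogeneous disk on a hill; see the end of Section \ref{secloss}. We do not treat the degenerate cases $a=0$ and $b=0$.

Rolling systems can have attractors, the Celtic stone being the best known example \cite{BM}. Our last result shows that even near an attractor the bounces and the slip do not both stay small for all time.

\begin{theorem}[Instability for long times]\label{thm4}
Let $F=-\nabla V$, and let $\mathcal E\subset D$ be a level set of the energy. Let $\Lambda\subset\mathcal E$ be a compact invariant set which is asymptotically stable for the rolling flow on $\mathcal E$. Suppose that the orbit of $\xi^\circ\in\mathcal E\setminus\Lambda$ tends to $\Lambda$, and that $N>0$ on $\Lambda$ and on this forward orbit. Then there is $\rho>0$ such that almost every billiard trajectory with $|\xi_0-\xi^\circ|+\nu_0<\rho$ has a collision at which $|w|+|\nu|>\rho$.
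\end{theorem}

Let us describe the proofs and the ideas that they take from earlier work. In unit time there are about $1/\nu_0$ collisions, so an error of size $\nu_0$ at each of them cannot be afforded. Under the sign condition, a flight lasts $2\nu_k/N+O(\nu_k^2)$ and changes the normal speed only by $O(\nu_k^2)$. For the specular reflection such estimates are familiar in kinetic theory: see the velocity lemma of Guo \cite{Guo}, the bounce estimates of Guo, Kim, Tonon and Trescases \cite{GKTT}, and their extension by Cao \cite{Cao} to external fields that point towards the wall. Section \ref{secflight} proves the version we need.

The new difficulty is that \eqref{noslip} changes the tangential velocity, and with it $N$. We undo the reflection $\sigma$ at every second flight and treat the flights in pairs. The trajectory then alternates between $X_+$ and $X_-$, for times in the ratio $N_-:N_+$, and this gives \eqref{limitfield}. On $D$, the slips produced by the two flights cancel. That reflections in $D$ at prescribed equal time steps are consistent with \eqref{rolling} is the basis of the integrator of Ferraro, Iglesias and Mart\'in de Diego \cite{FIM}. In a billiard the steps are chosen by the dynamics, and they depend on the slip. Other known ways of realizing \eqref{rolling} use strong friction \cite{Eld} or inelastic impacts \cite{Ruina}.

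When $N$ vanishes these expansions break down, and Theorem \ref{thm3} rests instead on two exact identities for a flight. Related phenomena are known in other models: difficulties at the detachment of rolling bodies \cite{Iva}, reverse chatter under Coulomb friction \cite{NDC}, and non-unique limits for stiff potentials \cite{Tak}.

\section{Equations near the wall and the Liouville measure}
We collect here some elementary facts. Extend the metric and the force smoothly across $S$. In the coordinates $(x,z)$ the metric is $\mathrm dz^2+g_z$, where $g_z$ is a metric on $S$. Equation \eqref{newton} takes the form
\begin{equation}\label{system}
\dot\xi=X(\xi,z,\nu),\qquad\dot z=\nu,\qquad\dot\nu=-N(\xi,z),
\end{equation}
with smooth right sides, where
\[
N(\xi,z)=-\tfrac12(\p_zg_z)(\dot x,\dot x)-\langle F,\p_z\rangle .
\]
We have $N(\xi,0)=N(\xi)$. The Euler--Lagrange equations for $x$ reduce at $z=\nu=0$ to those of the metric $g_0$, so $X(\xi,0,0)=X(\xi)$. A collision acts by $(\xi,0,\nu)\mapsto(\sigma\xi,0,-\nu)$.

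\begin{lemma}\label{lemroll}
On $D$, the vector field $R=\frac12(X_++X_-)$ is tangent to $D$, and its integral curves are the rolling motions. Moreover $\bar X=R$ on $D\cap\{N>0\}$.
\end{lemma}
\begin{proof}
Take local orthonormal frames $(e_i)$ of $D$ and $(e_\alpha)$ of $D^\perp$, and write $v=\sum u^ie_i+\sum w^\alpha e_\alpha$. Along $X$ we have
\[
\dot x=v,\qquad \dot u^i=\langle F,e_i\rangle+\langle v,\nabla_ve_i\rangle,\qquad
\dot w^\alpha=\langle F,e_\alpha\rangle+\langle v,\nabla_ve_\alpha\rangle .
\]
At $w=0$, the field $X_-$ has the same $x$ and $u$ components as $X$ and the opposite $w$ component. Hence along $R$ we have $\dot x=u$, $\dot w=0$ and $\dot u^i=\langle F,e_i\rangle+\langle u,\nabla_ue_i\rangle$. This is \eqref{rolling}. Finally $N_+=N_-$ on $D$, so $p_\pm=1/2$ there.
\end{proof}

Let $\Sigma=TS\times(0,\infty)$, with the measure $\mathrm d\mu=\nu\dd\nu\dd\xi$, where $\mathrm d\xi$ is the Liouville measure of $TS$. The collision map $\mathcal T:(\xi_0,\nu_0)\mapsto(\xi_1,\nu_1)$ is smooth and injective on the open set of states whose first return to $S$ is transversal. The invariance of $\mu$ is proved in \cite{CFW} under additional conditions, and the general case is raised in \cite{CCCF}. It has a short proof.

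\begin{lemma}\label{lemrec}
The map $\mathcal T$ preserves $\mu$. For almost every $(\xi_0,\nu_0)\in\Sigma$ the following holds: if the sequence $(\xi_k,\nu_k)$ is infinite and bounded, then it has a subsequence converging to $(\xi_0,\nu_0)$, and $t_k\to\infty$.
\end{lemma}
\begin{proof}
Since $F$ does not depend on the velocity, the flow of \eqref{newton} preserves the Liouville measure of $TM$. A flight therefore preserves the flux of this measure through $\{z=0\}$, which is $|\nu|\dd\nu\dd\xi$. The map \eqref{noslip} fixes the base point, is orthogonal on each fiber and keeps $|\nu|$. So it preserves the flux too.

The states whose first return is tangential lie in a countable union of smooth images of open subsets of $TS$. As $\dim TS<\dim\Sigma$, they form a null set, and so do their preimages under the iterates of $\mathcal T$. We discard these states.

Let $B\subset\Sigma$ be bounded and open, and let $Z$ be the set of points all of whose iterates are defined and lie in $B$. Then $\mu(Z)<\infty$ and $\mathcal TZ\subset Z$. By Poincar\'e's theorem almost every point of $Z$ is recurrent. The flight time is positive and continuous, so $t_k\to\infty$ for a recurrent point. Now exhaust $\Sigma$ by countably many sets $B$.
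\end{proof}

\section{A single flight and the velocity lemma}\label{secflight}
In this section $K'$ is a compact subset of $\{N>0\}\subset TS$, and all constants depend only on $K'$ and the system.

\begin{lemma}\label{lemflight}
There is $\nu_*>0$ such that, if $\xi_0\in K'$ and $0<\nu_0\le\nu_*$, the flight from $(\xi_0,0,\nu_0)$ first returns to $S$ transversally, after a time $h$, and
\begin{align}
h&=\frac{2\nu_0}{N(\xi_0)}+O(\nu_0^2),\label{f1}\\
\sigma\xi_1&=\xi_0+hX(\xi_0)+O(\nu_0^2),\label{f2}\\
\log\frac{\nu_1}{\nu_0}&=\frac h3\,(X\log N)(\xi_0)+O(\nu_0^2).\label{f3}
\end{align}
During the flight $|\xi-\xi_0|+|\nu|+\sqrt z=O(\nu_0)$.
\end{lemma}
\begin{proof}
Put $t=\nu_0r$, $z=\nu_0^2Z$, $\nu=\nu_0Y$ and $N_0=N(\xi_0)$. Then \eqref{system} becomes
\[
\frac{d\xi}{dr}=\nu_0X(\xi,\nu_0^2Z,\nu_0Y),\qquad\frac{dZ}{dr}=Y,\qquad\frac{dY}{dr}=-N(\xi,\nu_0^2Z),
\]
with $Z(0)=0$ and $Y(0)=1$. This system is smooth in the parameter $\nu_0$, also at $\nu_0=0$. There its solution is
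\[
\xi=\xi_0,\qquad Y=1-N_0r,\qquad Z=r-N_0r^2/2 .
\]
For small $\nu_0$ the solution exists on $0\le r\le3/N_0$, it differs from this one by $O(\nu_0)$, and $Z$ is strictly concave. So $Z$ has exactly one positive zero in this interval. It is simple and equals $2/N_0+O(\nu_0)$. This proves \eqref{f1} and the last assertion. Also $\xi(r)=\xi_0+\nu_0rX(\xi_0)+O(\nu_0^2)$, which gives \eqref{f2}.

By the same expansion,
\[
\frac d{dr}\Big(\frac{Y^2}2+N_0Z\Big)=-Y\big(N(\xi,\nu_0^2Z)-N_0\big)=-\nu_0\,r(1-N_0r)\,(XN)(\xi_0)+O(\nu_0^2).
\]
We integrate over the flight and use $\int_0^{2/N_0}r(1-N_0r)\dd r=-2/(3N_0^2)$. This yields
\[
\frac12\Big(\frac{\nu_1^2}{\nu_0^2}-1\Big)=\frac{2\nu_0}{3N_0^2}(XN)(\xi_0)+O(\nu_0^2),
\]
and \eqref{f3} follows from \eqref{f1}.
\end{proof}

\begin{lemma}[Velocity lemma]\label{lemvel}
After decreasing $\nu_*$, there is $L\ge1$ with the following property. If $\xi_0,\dots,\xi_k\in K'$ and $\nu_0e^{Lt_k}\le\nu_*$, then for $0\le j\le k$,
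\[
\nu_0e^{-Lt_j}\le\nu_j\le\nu_0e^{Lt_j},\qquad L^{-1}\nu_j\le t_{j+1}-t_j\le L\nu_j .
\]
\end{lemma}
\begin{proof}
If $\nu_j\le\nu_*$, then \eqref{f1} gives the second pair of inequalities. With \eqref{f3} it also gives $|\log(\nu_{j+1}/\nu_j)|\le L(t_{j+1}-t_j)$. The lemma follows by induction on $j$.
\end{proof}

\section{Pairs of flights and the grazing limit}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Choose $\rho>0$ so that the compact set $K'=\{\xi\in TS:\dist(\xi,K\cup\sigma K)\le\rho\}$ lies in $\mathcal U$. We apply Section \ref{secflight} to $K'$. If $C$ is large, the assumption on $\e$ gives $\nu_0e^{LT}\le\nu_*$. Put
\[
\eta_j=\sigma^j\xi_j,\qquad h_j=t_{j+1}-t_j .
\]

\textit{Step 1. Two consecutive flights.} Suppose that $\xi_j\in K'$ and $\nu_j\le\nu_*$. Since $\sigma$ is a linear involution, $X_-(\eta)=\sigma X(\sigma\eta)$. We apply $\sigma^j$ to \eqref{f2}. With the sign $\pm=(-1)^j$, Lemma \ref{lemflight} reads
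\begin{equation}\label{onestep}
\begin{gathered}
h_j=\frac{2\nu_j}{N_\pm(\eta_j)}+O(\nu_j^2),\qquad
\eta_{j+1}=\eta_j+h_jX_\pm(\eta_j)+O(\nu_j^2),\\
\log\frac{\nu_{j+1}}{\nu_j}=\frac{h_j}3(X_\pm\log N_\pm)(\eta_j)+O(\nu_j^2).
\end{gathered}
\end{equation}
Let $j$ be even, suppose that \eqref{onestep} holds for $j$ and $j+1$, and put $\tau_j=h_j+h_{j+1}$. We have $\nu_{j+1}=\nu_j+O(\nu_j^2)$ and $\eta_{j+1}=\eta_j+O(\nu_j)$. Hence $h_{j+1}=2\nu_j/N_-(\eta_j)+O(\nu_j^2)$, and
\[
h_j=p_+(\eta_j)\tau_j+O(\nu_j^2),\qquad h_{j+1}=p_-(\eta_j)\tau_j+O(\nu_j^2).
\]
Note that $\tau_j$ is comparable to $\nu_j$. Adding the two steps, we obtain
\begin{equation}\label{twostep}
\eta_{j+2}=\eta_j+\tau_j\bar X(\eta_j)+O(\tau_j\nu_j),\qquad
\log\frac{\nu_{j+2}}{\nu_j}=\tau_j\bar A(\eta_j)+O(\tau_j\nu_j).
\end{equation}

\textit{Step 2. Accumulation of the errors.} For $t_j\le T$ put $d_j=|\eta_j-\bar\xi(t_j)|$. Suppose that $t_k\le T$ and $d_j\le\rho$ for all $j\le k$. This is true for $k=0$. By Lemma \ref{lemvel}, the collision $t_{k+1}$ exists and \eqref{onestep} holds for $j\le k$.

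Assume $t_{k+1}\le T$. For even $j\le k-1$ we compare \eqref{twostep} with
\[
\bar\xi(t_{j+2})=\bar\xi(t_j)+\tau_j\bar X(\bar\xi(t_j))+O(\tau_j^2).
\]
Since $\bar X$ is Lipschitz on $K'$, there is $L_1\ge L$ such that
\[
d_{j+2}\le(1+L_1\tau_j)d_j+L_1\tau_j\nu_0e^{Lt_j}.
\]
Thus $e^{-L_1t_{j+2}}d_{j+2}\le e^{-L_1t_j}d_j+L_1\tau_j\nu_0$. Summation gives $d_j\le(1+L_1t_j)\e e^{L_1t_j}$ for even $j\le k+1$. For odd $j$ we have $d_j\le d_{j-1}+O(\nu_{j-1})$. Therefore
\begin{equation}\label{dj}
d_j\le C_1\e e^{C_1t_j}\qquad\text{for } j\le k+1,
\end{equation}
where $C_1$ is independent of $k$ and $T$. If $C$ is large, this implies $d_{k+1}\le\rho$, and the induction continues. Each flight lasts at least $L^{-1}\nu_0e^{-LT}$, so finitely many flights cover $[0,T]$.

\textit{Step 3. Conclusion.} Estimate \eqref{mainest} follows from \eqref{dj}, Lemma \ref{lemvel} and the last assertion of Lemma \ref{lemflight}. For even $j$ with $t_{j+2}\le T$, the second identity in \eqref{twostep} gives
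\[
\log\frac{\nu_{j+2}}{\nu_j}=\int_{t_j}^{t_{j+2}}\bar A(\bar\xi(s))\dd s+O\big(\tau_j(d_j+\nu_j)\big).
\]
We sum over even $j\le k-2$. If $k$ is odd, the remaining flight contributes $O(\nu_{k-1})$ to both terms of \eqref{ampest}. This proves \eqref{ampest}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We have $K\subset\mathcal U$, and $\bar\xi$ is an integral curve of $\bar X$ by Lemma \ref{lemroll}. Since $\sigma$ is an isometry that fixes $\bar\xi(t)$, we have $|\sigma^k\xi(t)-\bar\xi(t)|=|\xi(t)-\bar\xi(t)|$. Now apply \eqref{mainest}.
\end{proof}

\section{A ball in a vertical cylinder}\label{seccyl}
Consider a ball in $\R^3$ with mass $1$, radius $r$ and moment of inertia $\gamma^2r^2>0$, under gravity $-ge$, where $g>0$ and $e$ is the vertical unit vector. Its center is confined to a vertical cylinder whose cross-section is a smooth closed convex curve with curvature $\kappa>0$. Let $\mathbf t$ and $\mathbf n$ be the unit tangent and the inward normal of this curve, with $\mathbf t\times\mathbf n=e$.

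On the wall, let $v$ be the velocity of the center and $\omega$ the angular velocity. The point of contact has velocity $v-r\omega\times\mathbf n$. Define $U=U_1\mathbf t+U_2e$, $W=W_1\mathbf t+W_2e$ and $\chi$ by
\[
v=U+\gamma^2W,\qquad r\omega\times\mathbf n=U-W,\qquad\chi=r\omega\cdot\mathbf n .
\]
The kinetic energy is $\frac12(1+\gamma^2)(|U|^2+\gamma^2|W|^2)+\frac12\gamma^2\chi^2$. So $D=\{W=0\}$, and $\sigma$ changes the sign of $W$. The transversal rolling impact condition of \cite{CCCF} is $W_1=0$. With $c_\pm=U_1\pm\gamma^2W_1$ we have $N_\pm=\kappa c_\pm^2$, and hence $\mathcal U=\{c_+c_-\neq0\}$.

\begin{proposition}
The integral curves of $\bar X$ in $\mathcal U$ exist for all time, and $U_1$, $W_1$ are constant along them. If $W_1=0$, the limiting configuration performs a rolling motion, whatever the vertical slip $W_2$ is. If $W_1\ne0$, its height is at most $C-ct^2$ for some $c,C>0$.
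\end{proposition}
\begin{proof}
In frictionless sliding $\omega$ and $v\cdot\mathbf t=c_+$ are constant, and $v\cdot e$ has derivative $-g$. Also $\dot{\mathbf t}=\kappa c_+\mathbf n$ and $\dot{\mathbf n}=-\kappa c_+\mathbf t$. So along $X$ we have $\dot U_1=\dot W_1=0$ and
\[
(1+\gamma^2)\dot U_2=-g+\gamma^2\kappa c_+\chi,\qquad
(1+\gamma^2)\dot W_2=-g-\kappa c_+\chi,\qquad
\dot\chi=-\kappa c_+(U_2-W_2).
\]
The weights $p_\pm=c_\mp^2/(c_+^2+c_-^2)$ are thus constant. Put
\[
\theta=p_+-p_-=-\frac{2\gamma^2U_1W_1}{U_1^2+\gamma^4W_1^2},\qquad\lambda=\frac{2c_+c_-}{c_+^2+c_-^2}.
\]
Then $p_+c_++p_-c_-=\lambda U_1$ and $p_+c_+-p_-c_-=-\lambda\gamma^2W_1$. Along $\bar X$ we get
\begin{equation}\label{cyl}
\begin{gathered}
(1+\gamma^2)\dot U_2=-g+\gamma^2\lambda\kappa U_1\chi,\qquad
(1+\gamma^2)\dot W_2=-g\theta+\gamma^2\lambda\kappa W_1\chi,\\
\dot\chi=-\lambda\kappa(U_1U_2+\gamma^2W_1W_2).
\end{gathered}
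\end{equation}
This is a linear system for $(U_2,W_2,\chi)$ with bounded coefficients, so the solution is global.

If $W_1=0$, then $\theta=0$ and $\lambda=1$. The configuration moves with the velocity $u\in D$ determined by $(U,\chi)$, and the equations for $(U,\chi)$ do not contain $W_2$. They are the same as for $W=0$, so the motion is a rolling motion by Lemma \ref{lemroll}.

If $W_1\neq0$, then \eqref{cyl} gives
\[
(1+\gamma^2)\frac d{dt}(U_1W_2-W_1U_2)=gW_1\Big(1+\frac{2\gamma^2U_1^2}{U_1^2+\gamma^4W_1^2}\Big),
\]
which is a nonzero constant. So the kinetic energy is at least $ct^2-C$. The total energy is invariant under $X$ and $\sigma$, and hence under $\bar X$. The bound on the height follows.
\end{proof}

\section{Loss of contact}\label{secloss}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
We shift time so that $t_*=0$. Constants in this proof do not depend on $\e$ or on the small parameter $\delta$ introduced below.

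\textit{Step 1. Bounds near $\xi_*$.} Along a billiard trajectory define
\[
f=N(\xi,z),\qquad m=\tfrac12\big(N(\xi,z)+N(\sigma\xi,z)\big),\qquad d=|\xi-\xi_*|+|z|+|\nu| .
\]
In flight $\ddot z=-f$. Across a collision $m$, $d$ and $|\nu|$ are continuous, while the value $f_k$ of $f$ just after $t_k$ is
\begin{equation}\label{jump}
f_k=2m(t_k)-f(t_k-).
\end{equation}
At the state $(\xi_*,0,0)$, the derivative of $f$ along \eqref{system} is $b$. That of $m$ is $(RN)(\xi_*)=-a$, by Lemma \ref{lemroll}. So there are $\rho>0$ and $0<b_1\le b_2\le\frac76b_1$ such that, in flight and for $d\le\rho$,
\begin{equation}\label{rates}
b_1\le(\operatorname{sign}b)\,\dot f\le b_2,\qquad\dot m\le-a/2 .
\end{equation}
In this region $d$ is also a Lipschitz function of time, with a fixed constant.

Fix a small $\delta>0$ and apply Theorem \ref{thm2} up to time $-\delta$. If $\e$ is small enough, depending on $\delta$, there is a collision time $t_j\in[-2\delta,-\delta]$ with $\nu_j\le\delta^2$ and $d(t_j)\le C\delta$. Put $\ell(t)=t+3\delta$. There is $\delta_0>0$, independent of $\delta$, such that $d\le\rho$ on $[t_j,\delta_0]$ for as long as the trajectory is defined. On this interval
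\begin{equation}\label{window}
d(t)+|f(t)|\le C\ell(t),\qquad|\nu(t)|\le C\ell(t)^2 ,
\end{equation}
where the second bound follows by integrating the first one. Moreover $m(t)\le C\delta-at/2$. Hence for some constant $C_1$,
\begin{equation}\label{mneg}
m(t)\le-at/4\qquad\text{for } C_1\delta\le t\le\delta_0 .
\end{equation}

Suppose that a flight starts at $t_k$ and is back on $S$ after a time $h$, with normal velocity $-\nu'\le0$. Integrating $\ddot z=-f$ against $h-s$ and against $s$, we obtain
\begin{equation}\label{exact}
h\nu_k=\int_0^h(h-s)f(t_k+s)\dd s,\qquad h\nu'=\int_0^hs\,f(t_k+s)\dd s .
\end{equation}

\textit{Step 2. The case $b<0$.} Here $f$ decreases in flight. At a tangential contact we must have $f\le0$, so the free motion leaves $S$ and does not return before $\delta_0$. Thus the trajectory is defined up to $\delta_0$ unless its collisions accumulate.

Consider consecutive collisions $t_k$ and $t_{k+1}=t_k+h$ in $[t_j,\delta_0]$. By \eqref{exact} and \eqref{rates},
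\[
0<h\nu_{k+1}\le\frac{f_kh^2}2-\frac{b_1h^3}3 .
\]
So $f_k>0$ and $h\le3f_k/(2b_1)$. It follows that $f(t_{k+1}-)\ge f_k-b_2h\ge-\frac34f_k$. By \eqref{jump} we have shown
\begin{equation}\label{contract}
t_{k+1}-t_k\le\frac{3f_k}{2b_1},\qquad f_{k+1}\le2m(t_{k+1})+\frac34f_k .
\end{equation}
Suppose that there is a collision in $[C_1\delta,\delta_0]$, and let $t_l$ be the first one. By \eqref{contract} and \eqref{window}, we have $t_l=O(\delta)$ and $|f_l|=O(\delta)$. By \eqref{mneg} and \eqref{contract}, $f_{k+1}\le\frac34f_k$ for all later collisions. The later flights between collisions therefore have total duration at most $6|f_l|/b_1$. Hence all collisions in $[t_j,\delta_0]$ occur before a time $C_2\delta$.

The collision states are bounded. By Lemma \ref{lemrec}, the collisions accumulate only for a null set of initial data. For all other data, $d=O(\delta)$ on $[t_j,C_2\delta]$, and the motion is free on $[C_2\delta,\delta_0]$. By Lipschitz dependence on the initial state, it stays $O(\delta)$-close to the free flight from $(\xi_*,0,0)$. We may assume that $\delta_0$ is smaller than the final time. From $\delta_0$ to the final time this flight keeps a positive distance from $S$. So for small $\delta$ there are no further collisions, and the error remains $O(\delta)$. Before time $-\delta$ the error tends to zero by Theorem \ref{thm1}. Since $\delta$ is arbitrary, this proves (i).

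\textit{Step 3. The flights in the case $b>0$.} Now $f$ increases in flight. By \eqref{rates} and \eqref{window}, a flight that starts at $t_k\ge t_j$ satisfies
\[
0\le z(t_k+s)\le C\ell(t_k)^2s+C\ell(t_k)s^2-b_1s^3/6
\]
up to time $\delta_0$. So its duration obeys
\begin{equation}\label{hupper}
h\le C\ell(t_k),
\end{equation}
provided that $t_k+C\ell(t_k)<\delta_0$. Fix $\delta_1>0$ so small that this proviso holds whenever $t_k\le\delta_1$ and $\delta\le\delta_1$. At the first return to $S$, we subtract the identities \eqref{exact} and integrate by parts:
\begin{equation}\label{gain}
\nu'-\nu_k=\frac1h\int_0^hs(h-s)\dot f(t_k+s)\dd s\ge\frac{b_1h^2}6 .
\end{equation}
Thus every return is transversal, and $\nu_k$ increases for $k\ge j$. Also
\begin{equation}\label{impulse}
2\nu_j\le\nu_k+\nu_{k+1}=\int_0^hf(t_k+s)\dd s\le Ch .
\end{equation}
So the collisions do not accumulate, and the trajectory is defined up to the first collision after $\delta_1$.

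Since $f$ increases in flight, \eqref{impulse} shows that $f>0$ at the end of each flight. If $C_1\delta\le t_k\le\delta_1$, then \eqref{jump} and \eqref{mneg} give $f_k<-at_k/2$. As $f$ has to become positive again before the next collision, $h\ge at_k/(2b_2)$. Together with \eqref{hupper}, \eqref{gain} and \eqref{window}, this yields
\begin{equation}\label{geometric}
1+C^{-1}\le\frac{t_{k+1}}{t_k}\le C,\qquad C^{-1}\le\frac{\nu_{k+1}}{t_{k+1}^2}\le C
\qquad\text{for } C_1\delta\le t_k\le\delta_1 .
\end{equation}
By \eqref{hupper}, the first collision after $C_1\delta$ takes place at a time $O(\delta)$.

\textit{Step 4. The limits.} Take a sequence of trajectories with $\e\to0$. We can let $\delta\to0$ along it, slowly enough for the previous steps to apply. For each trajectory, number the collisions backwards from the first one after $\delta_1$, which gets the index $0$. By \eqref{geometric}, for each fixed $i$ the $i$-th collision time eventually lies between $C^{-i}\delta_1$ and $C(1+C^{-1})^{-i}\delta_1$.

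Along a diagonal subsequence all these times converge, to $s_0>s_1>\cdots$, and so do the states after the collisions. The flights then converge to solutions of \eqref{system} with $z\ge0$, joined by the rule \eqref{noslip}. The bounds \eqref{geometric} pass to the limit. By \eqref{gain}, the limiting flights have no tangential contacts. The positions converge locally uniformly on $(0,\delta_1]$, and also before time $0$ by Theorem \ref{thm1}. The bound $d\le C\ell$ in \eqref{window} makes the convergence uniform across time $0$.

Finally fix $\tau\in(0,\delta_1)$. Consider the one-parameter family of trajectories in which $\xi_0$ is the initial state of the rolling motion and $\nu_0=\e$. For small $\e$ they have finitely many contacts up to time $\delta_1$, all of them transversal. So the number of collisions before $\tau$ is locally constant in $\e$, except at values of $\e$ for which $\tau$ is a collision time. By \eqref{mainest}, this number tends to infinity as $\e\to0$. Hence $\tau$ is a collision time for a sequence of values $\e\to0$, and then also for any limit along this sequence. Each limit has only countably many collision times, so there are uncountably many limits. This proves (ii).
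\end{proof}

As an example, take a disk of mass $1$, radius $r$ and moment of inertia $\gamma^2r^2$ on a hill in a vertical plane, under gravity $g$. In contact its center moves with speed $v>0$ along a curve with slope angle $\varphi$ and curvature $\kappa=-\varphi'>0$, where primes are derivatives in arclength. Then $N=g\cos\varphi-\kappa v^2$. In sliding $\dot v=-g\sin\varphi$, and in rolling $\dot v=-g\sin\varphi/(1+\gamma^2)$. At a zero of $N$ we find
\[
a=\kappa'v^3-\Big(1+\frac2{1+\gamma^2}\Big)g\kappa v\sin\varphi,\qquad b=3g\kappa v\sin\varphi-\kappa'v^3 .
\]
A disk that rolls off a circular hill has $\kappa'=0$ and $\sin\varphi<0$, so it falls under case (i). Case (ii) occurs on an uphill slope when
\[
1+\frac2{1+\gamma^2}<\frac{\kappa'v^2}{g\kappa\sin\varphi}<3 .
\]
This is a nonempty open condition on $\kappa'$.

\section{Instability for long times}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
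Let $\phi_t$ be the rolling flow. By asymptotic stability we can choose $r>0$ with the following two properties. The set $B=\{\xi\in\mathcal E:\dist(\xi,\Lambda)\le2r\}$ is attracted to $\Lambda$ uniformly. The closure $K_0$ of $\bigcup_{t\ge0}\phi_t(B)$ is a compact subset of $\{N>0\}$, and $r_1:=\dist(\xi^\circ,K_0)>0$.

Choose $T_0>0$ so that $\phi_t(B\cup\{\xi^\circ\})$ is within $r/2$ of $\Lambda$ for $t\ge T_0$. We use Theorem \ref{thm2} with $T=T_0+1$ and $K=K_0\cup\{\phi_t\xi^\circ:0\le t\le T\}$. Take $\e_0\in(0,r]$ so small that the theorem applies for $\e\le\e_0$, and that
\[
C\e_0e^{CT}<\min\{r/2,\ r_1/2,\ 1\}.
\]
The billiard conserves energy. Hence, by compactness, there is $0<\rho<\min\{\e_0,r_1/2\}$ with the following property: if $|\xi_0-\xi^\circ|+\nu_0<\rho$, and a later collision has $\dist(\xi_k,\Lambda)\le r$ and $|w|+\nu_k\le\rho$, then
\begin{equation}\label{restart}
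\dist(\xi_k,\mathcal E)+\nu_k\le\e_0 .
\end{equation}

Suppose that $|\xi_0-\xi^\circ|+\nu_0<\rho$, and that $|w|+|\nu|\le\rho$ at every collision. Compare the trajectory with $\phi_t\xi^\circ$. By \eqref{mainest}, there is a collision time $t_k\in[T_0,T_0+1]$ with $\dist(\xi_k,\Lambda)\le r$. By \eqref{restart}, a point of $\mathcal E$ nearest to $\xi_k$ lies in $B$, and we can apply Theorem \ref{thm2} again from time $t_k$, with the rolling motion that starts at this point.

By induction the trajectory is defined for all time, and all collision states from $t_k$ on are within $r_1/2$ of $K_0$. They form an infinite bounded sequence, at distance at least $r_1/2>\rho$ from $\xi^\circ$. So no subsequence converges to $(\xi_0,\nu_0)$. By Lemma \ref{lemrec}, such initial data form a null set.
\end{proof}

\end{document}
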